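\documentclass{amsart}
\usepackage[mathscr]{eucal}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathcal O}
\newcommand{\F}{\mathscr F}
\newcommand{\R}{\mathscr R}
\newcommand{\M}{\mathcal M}
\newcommand{\hX}{\widehat X}
\newcommand{\tX}{\widetilde X}
\newcommand{\bL}{\overline L}
\newcommand{\pH}{{}^p\mathcal H}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\Gr}{Gr}

\newtheorem{THM}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Rational maps and the first Betti number]{Stability of rational maps as foliations and the first Betti number of the leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

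\begin{abstract}
We prove that the space of foliations on $\PP^r$, $r\ge3$, is smooth at a pencil of hypersurfaces if and only if the general leaf has first Betti number zero. The same criterion holds in every codimension $q\le r-2$ for linear systems whose base scheme is reduced of codimension $q+1$. We extend the stability theorem of Cukierman, Pereira and Vainsencher to projective manifolds, where it holds exactly when the manifold has first Betti number zero. We also prove a stability theorem for rational maps to Fano manifolds, and obtain generically reduced components of the space of foliations from maps to Grassmannians.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Spaces of foliations}

Let $X$ be a complex projective manifold of dimension $r$, let $N$ be a line bundle, and let $1\le q<r$. The scheme $\F_q(X,N)$ of codimension $q$ foliations consists of the forms $\omega\in\PP H^0(X,\Omega^q_X\otimes N)$ with $\codim\sing(\omega)\ge2$ such that
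\begin{equation}\label{E:int}
(i_v\omega)\wedge\omega=0\qquad\text{and}\qquad (i_v\omega)\wedge d\omega=0
\end{equation}
for all local $(q-1)$-vector fields $v$. For $X=\PP^r$ and $N=\OO(d+q+1)$ it is denoted by $\F_q(r,d)$.

\subsection{Stability of quasi-homogeneous rational maps}\label{S:setup}

Fix an ample line bundle $\OO_X(1)$. Put $S_e=H^0(X,\OO_X(e))$ and $S=\bigoplus S_e$. We regard elements of $S$ as functions on the complement $\hX$ of the zero section of $\OO_X(-1)$, and write $R$ for the Euler vector field of $\hX$. Let $d_0,\dots,d_q$ be positive integers with sum $\delta$. Sections $F_i\in S_{d_i}$ give a map $F:\hX\to\C^{q+1}$ and forms
\[
\Theta=dF_0\wedge\dots\wedge dF_q,\qquad \omega=\rho(F)=i_R\Theta .
\]
The conditions $\codim\sing(\omega)\ge2$ and $\codim\sing(\Theta)\ge2$ are equivalent, and we always assume them. Then $\omega$ is a point of $\F=\F_q(X,\OO_X(\delta))$. Let $\R=\R(X,d_0,\dots,d_q)$ be the closure in $\F$ of the image of $\rho$.

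The \emph{base scheme} is $B=\{F_0=\dots=F_q=0\}\subset X$. The general leaf $L$ of $\omega$ is the general fiber of the map
\[
f:X\setminus B\longrightarrow\PP(d_0,\dots,d_q)
\]
induced by $F$. Note that the points of $B$ do not belong to $L$.

For $q=1$ and $b_1(X)=0$, the stability of generic pencils goes back to G\'omez-Mont and Lins Neto \cite{GMLN} and Calvo-Andrade \cite{CA}. For $X=\PP^r$ and $q\le r-2$, Cukierman, Pereira and Vainsencher \cite{CPV} proved that $\R$ is an irreducible component of $\F$, and that $\F$ is smooth at $\rho(F)$ whenever $\codim\sing(\Theta)\ge3$. Later extensions concern logarithmic foliations \cite{CLN} and pull-backs of codimension one foliations under generic maps to projective or weighted projective spaces \cite{GMQV,Pe}.

For fibrations with compact fibers, the vanishing of the first Betti number of the fiber is a classical sufficient condition for stability; see \cite{LR,GHS,GMLN,Pe}. For germs of functions, Cerveau and Sc\'ardua \cite{CS} treat singular sets of codimension two by integrating along the fibers, a method that goes back to Ilyashenko. We use these ideas together with those of \cite{CPV}. Our main point is that, for linear systems, the condition $b_1(L)=0$ on the open leaf is also necessary for smoothness.

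\subsection{Infinitesimal stability of pencils}

The map $\rho$ is defined on the whole Grassmannian of pencils of degree $k$. So every point of $\R(\PP^r,k,k)$ is a pencil, and all members of this pencil are reduced. The first theorem decides smoothness at each of these points.

\begin{THM}\label{T:pencil}
Let $r\ge3$ and let $\omega$ be any point of $\R=\R(\PP^r,k,k)$. The scheme $\F=\F_1(r,2k-2)$ is smooth at $\omega$ if and only if $b_1(L)=0$. Moreover,
\[
\dim T_\omega\F\ \ge\ \dim\R+b_1(L).
\]
\end{THM}

For example, the pencil spanned by an irreducible non-normal hypersurface and a general hypersurface is a smooth point. It has $\codim\sing(\Theta)=2$.

\subsection{Higher codimension and other manifolds}

Consider the condition
\begin{itemize}
\item[(H)] $F$ maps each codimension two component of $\sing(\Theta)$ onto a dense subset of a hypersurface of $\C^{q+1}$.
\end{itemize}
It holds if $\codim\sing(\Theta)\ge3$. It also holds if $B$ is reduced of codimension $q+1$ (Lemma \ref{L:reduced}).

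\begin{THM}\label{T:smooth}
Let $X$ and $d_0,\dots,d_q$ be arbitrary. If $F$ satisfies {\rm(H)} and $b_1(L)=0$, then $\F$ is smooth at $\rho(F)$ and coincides with $\R$ near that point.
\end{THM}

This contains the theorem of \cite{CPV} quoted above (Remark \ref{R:CPV}). It also determines the manifolds to which that theorem extends.

\begin{THM}\label{T:manifold}
Let $q\le r-2$, and suppose that some $F$ has smooth base scheme of codimension $q+1$. Then $\R(X,d_0,\dots,d_q)$ is an irreducible component of $\F_q(X,\OO_X(\delta))$ if and only if $b_1(X)=0$. In that case the component is generically reduced.
\end{THM}

For linear systems on $\PP^r$, Theorem \ref{T:smooth} has a converse in every codimension.

\begin{THM}\label{T:converse}
Let $q\le r-2$. Let $F_0,\dots,F_q$ be forms of the same degree on $\PP^r$ whose base scheme is reduced of codimension $q+1$. Then $\F$ is smooth at $\rho(F)$ if and only if $b_1(L)=0$.
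\end{THM}

One would like this equivalence to hold for every $F$, but it does not. Section \ref{S:examples} shows that both implications can fail for unequal degrees. It also shows that, in contrast with Theorem \ref{T:pencil}, the hypothesis on $B$ cannot be omitted when $q=3$. We do not decide whether the singular points found in Theorems \ref{T:pencil} and \ref{T:converse} always lie on a second irreducible component.

\subsection{Rational maps to other varieties}

The target need not be a weighted projective space.

\begin{THM}\label{T:fano}
Let $f:X\dashrightarrow Y$ be a dominant rational map of projective manifolds, with $0<\dim Y=q<\dim X$. Assume that $X=\PP^r$ or that $Y$ is Fano. Let $U$ be the open set where $f$ is defined and is a submersion. Suppose that
\begin{itemize}
\item[(a)] $\codim(X\setminus U)\ge2$ and $\codim(Y\setminus f(U))\ge3$;
\item[(b)] the fibers of $U\to Y$ are connected outside a subset of codimension at least two in $Y$;
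\item[(c)] the general fiber of $U\to Y$ has $b_1=0$.
\end{itemize}
Let $\omega\in\F_q(X,N)$ be the foliation defined by $f$. Then every foliation in a Zariski neighborhood of $\omega$ is defined by a rational map.
\end{THM}

Fix integers $a\ge2$, $b\ge a+2$ and $e_1,\dots,e_a\ge1$. A general $a\times b$ matrix whose $i$-th row consists of forms of degree $e_i$ defines a rational map from $\PP^r$ to the Grassmannian $G(a,b)$, which has dimension $q=a(b-a)$.

\begin{THM}\label{T:grass}
If $q\le r-2$, the closure of the set of foliations defined by such matrices is a generically reduced irreducible component of $\F_q(r,\,b\sum e_i-q-1)$. It differs from all the components $\R(\PP^r,d_0,\dots,d_q)$.
\end{THM}

When the entries are independent linear forms, these foliations come from an action of $\mathfrak{sl}_a$ and fall within the setting of \cite{CP}.

\tableofcontents

\section{Infinitesimal stability of pencils}

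The first two subsections are valid in any codimension and will be used throughout. For a map $f$, we write $d_f$ for the differential along its fibers. Relative forms are always taken on the locus where the map is a submersion. Cohomology has complex coefficients unless stated otherwise.

We use Deligne's theorem \cite{De}: if $D$ is a normal crossing divisor in a projective manifold $V$, then the spectral sequence
\[
H^j(V,\Omega^i_V(\log D))\Longrightarrow H^{i+j}(V\setminus D)
\]
degenerates at $E_1$ and defines the Hodge filtration. In particular, global logarithmic forms are closed and inject into cohomology.

We also use that removing a subset of codimension at least three from a manifold does not change $H^0$ or $H^1$ of a vector bundle. In the analytic category this is Scheja's theorem \cite{Sch}.

\subsection{The Zariski tangent space}

Suppose that $\omega\in\F_q(X,N)$ is defined by a dominant rational map $f:X\dashrightarrow Y$. Near a general point, choose coordinates $y_1,\dots,y_q$ on $Y$ and trivialize $N$ so that $\omega=dy_1\wedge\dots\wedge dy_q$.

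\begin{lemma}\label{L:tangent}
A form $\omega'\in H^0(X,\Omega_X^q\otimes N)$ represents a tangent vector at $\omega$ if and only if, near a general point,
\begin{equation}\label{E:alpha}
\omega'=\sum_j dy_1\wedge\dots\wedge dy_{j-1}\wedge\alpha_j\wedge dy_{j+1}\wedge\dots\wedge dy_q
\end{equation}
with $1$-forms $\alpha_j$ that are closed along the fibers. In that case
\[
\alpha(\omega')=\sum\alpha_j\otimes\partial/\partial y_j
\]
is a well defined closed relative $1$-form with values in $f^*T_Y$. It vanishes only for $\omega'\in\C\omega$.
\end{lemma}

\begin{proof}
Complete the $y_i$ to coordinates on $X$, and let $v$ be the product of the $\partial/\partial y_i$ with $i\ne j$. The linearization of the first equation in \eqref{E:int} says that $\omega$ divides $dy_j\wedge\omega'$. Hence each monomial of $\omega'$ contains at least $q-1$ of the $dy_i$, which is \eqref{E:alpha}. Conversely, \eqref{E:alpha} gives $\omega+\epsilon\omega'=\bigwedge(dy_j+\epsilon\alpha_j)$ modulo $\epsilon^2$, so the first equation holds.

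As $d\omega=0$, the second equation linearizes to $dy_j\wedge d\omega'=0$ for all $j$. This means $\omega\wedge d\alpha_j=0$.

Where $f$ is a submersion we have $N=f^*K_Y^{-1}$, and $\alpha(\omega')$ is the class of $\omega'$ in $\Omega^1_{X/Y}\otimes f^*(\Omega_Y^{q-1}\otimes K_Y^{-1})$. If it vanishes, then $\omega'=h\omega$ with $h$ regular outside $\sing(\omega)$. So $h$ is constant.
\end{proof}

If $\omega'$ comes from a first order deformation $\sigma$ of the map $f$, viewed as a section of $f^*T_Y$, then $\alpha(\omega')=d_f\sigma$. In particular, $\alpha(\omega')$ is exact on $L$ for every $\omega'$ in the image of $d\rho$.

\subsection{The derivative of \texorpdfstring{$\rho$}{rho}}

We return to the setting of \S\ref{S:setup}. The derivative of $\rho$ at $F$ is
\[
d\rho(G_0,\dots,G_q)=\sum_j i_R(dF_0\wedge\dots\wedge dG_j\wedge\dots\wedge dF_q)\pmod{\C\omega}.
\]
Give the variable $y_i$ of $\C[y]=\C[y_0,\dots,y_q]$ the weight $d_i$. The induction in part (a) of the next lemma is taken from \cite[\S4]{CPV}.

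\begin{lemma}\label{L:rho}
\leavevmode
\begin{itemize}
\item[(a)] If $G\in S_e$ and $d_FG=0$, then $G\in\C[F]$. The fiber $L$ is connected.
\item[(b)] The rank of $d\rho$ is $\dim\R$ at every $F$. If $d\rho$ maps onto $T_\omega\F$, then $\F$ is smooth at $\omega$ and equals $\R$ near $\omega$. If $d\rho$ is not onto and $\R$ is a component of $\F$, then $\F$ is singular at $\omega$.
\item[(c)] Suppose that, for each $j$, every closed $F$-relative $1$-form that is homogeneous of degree $d_j$ lies in $d_FS_{d_j}$. Then $d\rho$ is onto.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Outside $\sing(\Theta)$ we have $dG=\sum A_jdF_j$, and $A_j\in S_{e-d_j}$ by Hartogs' theorem. Differentiating gives $d_FA_j=0$. Since $eG=\sum d_jF_jA_j$, induction on $e$ gives $G\in\C[F]$.

Let $h$ be a rational function on $X$ that is algebraic over the function field of $\PP(d_0,\dots,d_q)$. For a suitable weighted homogeneous $P\neq0$, the function $P(F)h$ is integral over $\C[F]$. It therefore lies in $S$, and hence in $\C[F]$. So $h$ is a rational function on $\PP(d_0,\dots,d_q)$, and $L$ is connected.

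(b) We have $d\rho(G)=0$ exactly when $\sum_j dF_0\wedge\dots\wedge dG_j\wedge\dots\wedge dF_q\in\C\Theta$. Wedging with each $dF_j$ and using (a), we see that this happens exactly when every $G_j$ lies in $\C[F]$. The $F_i$ are algebraically independent, so the kernel has constant dimension. Thus the rank is $\dim\R$. The other assertions follow from $\dim\R\le\dim_\omega\F\le\dim T_\omega\F$ and the fact that a smooth point lies on only one component.

(c) Let $\omega'$ be a tangent vector. The forms $\alpha_j$ in \eqref{E:alpha} are locally exact along the fibers. So, near a general point of $\hX$, the form $\omega+\epsilon\omega'$ is a function times a product of $q$ exact $1$-forms. Its differential $\delta\Theta+\epsilon\,d\omega'$ is then a product of $q+1$ one-forms. Consequently, where $\Theta\ne0$, we have locally
\[
d\omega'=\sum_j dF_0\wedge\dots\wedge\beta_j\wedge\dots\wedge dF_q .
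\]
The identity $dF_j\wedge d\omega'=\pm\beta_j\wedge\Theta$ shows that $\beta_j$ defines a global closed relative form of degree $d_j$. Write it as $d_FG_j$. Then
\[
d\omega'=\sum_j dF_0\wedge\dots\wedge dG_j\wedge\dots\wedge dF_q+h\Theta ,
\]
where $h$ has degree zero and is regular in codimension one, hence constant. Now contract with $R$ and use $i_Rd\omega'=\delta\omega'$.
\end{proof}

Put $\gamma=\gcd(d_0,\dots,d_q)$, and consider the following division property.
\begin{itemize}
\item[(D)] Let $P\in\C[y]$ be irreducible and weighted homogeneous, and let $G\in S_e$ with $\gamma\mid e$. If $d_FG$ vanishes along $\{P(F)=0\}$, then $G\in\C[F]+P(F)S$.
\end{itemize}

\begin{lemma}\label{L:exact}
Suppose that {\rm(D)} holds and $b_1(L)=0$. Then every closed $F$-relative $1$-form $\beta$, homogeneous of degree divisible by $\gamma$, lies in $d_FS$. In particular $d\rho$ is onto.
\end{lemma}

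\begin{proof}
Divide $\beta$ by a Laurent monomial in the $F_i$ of the same degree. The quotient has degree zero, so it descends to a closed $1$-form on the generic fiber of $f$. The first algebraic de Rham cohomology of that fiber has dimension $b_1(L)=0$. So the form has a primitive that is regular on the generic fiber. Clearing denominators gives
\[
P(F)\,\beta=d_FG
\]
with $P\ne0$ weighted homogeneous and $G\in S$ homogeneous of degree divisible by $\gamma$.

Suppose $P=P_1P_2$ with $P_1$ irreducible. By (D), $G\equiv P_1(F)G'$ modulo $\C[F]$, and so $P_2(F)\beta=d_FG'$. We conclude by induction on the degree of $P$.
\end{proof}

\subsection{Proof of Theorem \ref{T:pencil}}

Put $t=F_1/F_0$. Suppose first that $b_1(L)=0$. Then every invertible regular function $h$ on $L$ is constant, because the logarithmic form $dh/h$ has zero class.

We claim that all members of the pencil are irreducible. The members are reduced, so a reducible one has an equation $G_1G_2$ with coprime nonconstant factors. The function $G_1^{\deg G_2}/G_2^{\deg G_1}$ is invertible on the general leaf, so it is a rational function of $t$. This is impossible, since its divisor is not a combination of members of the pencil.

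Now we check (D). Here $P$ is linear, and we may assume $P(F)=F_0$. If $G\in S_{jk}$ and $d_FG$ vanishes along $\{F_0=0\}$, then $G/F_1^j$ is constant on this reduced irreducible hypersurface. Thus $G\in\C F_1^j+F_0S$. By Lemmas \ref{L:exact} and \ref{L:rho}, $\F$ is smooth at $\omega$.

Since $\R$ is a component of $\F$ by \cite{GMLN,CPV}, the rest of the theorem follows from Lemma \ref{L:rho}(b) and the next proposition.

\begin{prop}
For every pencil in $\R(\PP^r,k,k)$, the cokernel of $d\rho$ in $T_\omega\F$ has dimension at least $b_1(L)$.
\end{prop}

\begin{proof}
Let $U=\PP^r\setminus B$. Choose a resolution $\pi:\tX\to\PP^r$ of the pencil that is an isomorphism over $U$, with $D=\tX\setminus U$ a simple normal crossing divisor. Write $f:\tX\to\PP^1$ for the resolved map and $\bL$ for its general fiber. Put
\[
\Omega=\Omega^1_{\tX}(\log D),\qquad p=h^0(\bL,\Omega^1_{\bL}(\log D)),\qquad g=h^1(\bL,\OO).
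\]
Then $b_1(L)=p+g\le 2p$. We shall show that the cokernel has dimension at least $2p$. Twists on $\tX$ are by $f^*\OO(1)$, which is a subsheaf of $\pi^*\OO(k)$.

\smallskip
\emph{Step 1: direct images.} Let $\mathcal A=f_*\Omega$ and $\mathcal B=R^1f_*\Omega$. Since $B$ has codimension two, $H^1(U)=0$ and $f^*:H^2(\PP^1)\to H^2(U)$ is an isomorphism. Hence $H^0(\Omega)=0$, and $H^1(\PP^1,\Omega^1_{\PP^1})\to H^1(\Omega)$ is an isomorphism. This last map factors through $H^1(\mathcal A)$. The Leray spectral sequence gives
\[
h^0(\mathcal A)=0,\qquad h^1(\mathcal A)=1,\qquad h^0(\mathcal B)=0 .
\]
So $\mathcal A\cong\OO(-2)\oplus\OO(-1)^{a}$ for some $a\ge0$, and every subsheaf of $\mathcal B$ is a sum of line bundles of negative degree. In the same way, $H^1(\tX,\OO)=H^2(\tX,\OO)=0$ gives $R^1f_*\OO\cong\OO(-1)^g$.

The sequence $0\to\OO_{\bL}\to\Omega|_{\bL}\to\Omega^1_{\bL}(\log D)\to0$ yields, for general $t$,
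\[
0\to\C\to\mathcal A_t\to\C^p\to\C^g\to\mathcal B_t\to H^1(\bL,\Omega^1_{\bL}(\log D)).
\]
Let $\mathcal B'\subset\mathcal B$ be the subsheaf of sections killed by the last map for general $t$. Its rank is $g-p+a$. Therefore
\begin{equation}\label{E:Bprime}
h^0(\mathcal B'(2))\le2(g-p+a).
\end{equation}

\smallskip
\emph{Step 2: a space of cocycles.} The formula
\[
\lambda(G,G')=G\,dF_1-F_1\,dG+F_0\,dG'-G'\,dF_0
\]
defines a $\C$-linear map $\OO(k)^2\to\Omega^1(2k)$ of sheaves on $\PP^r$. On global sections it is $d\rho$, up to a constant. The $F_i$ are also sections of $\OO_{\tX}(1)$, so the same formula defines $\lambda:\OO_{\tX}(1)^2\to\Omega(2)$. The two maps agree over $U$. In the trivialization given by $F_0$,
\begin{equation}\label{E:lambda}
\lambda(G,G')|_{\bL}=d(G'-tG).
\end{equation}

Let $\HH$ be the first hypercohomology group of the complex $\OO_{\tX}(1)^2\to\Omega(2)$, placed in degrees $0$ and $1$. There is an exact sequence
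\[
0\to H^0(\Omega(2))/\C\omega\to\HH\to H^1(\OO_{\tX}(1))^2\to H^1(\Omega(2)).
\]
By Step 1 the first term has dimension $2a$, the third has dimension $2g$, and the last is $H^0(\mathcal B(2))$. By Deligne's theorem, $d:H^1(\bL,\OO)\to H^1(\bL,\Omega^1_{\bL}(\log D))$ is zero. So \eqref{E:lambda} shows that the last arrow lands in $H^0(\mathcal B'(2))$. Now \eqref{E:Bprime} gives
\[
\dim\HH\ge 2a+2g-2(g-p+a)=2p .
\]

\smallskip
\emph{Step 3: $\HH$ embeds in the cokernel.} On an affine cover of $\tX$, represent a class in $\HH$ by a cocycle $u_{ij}=(G_{ij},G'_{ij})$ and forms $\eta_i$ with $\eta_j-\eta_i=\lambda(u_{ij})$. As $H^1(\tX,\pi^*\OO(k))=0$, we can write $u_{ij}=u_j-u_i$ with sections $u_i$ of $\pi^*\OO(k)^2$. The forms $\eta_i-\lambda(u_i)$ glue over $U$ and extend to
\[
\eta\in H^0(\PP^r,\Omega^1(2k)).
\]
Modulo $\lambda(S_k^2)$, the form $\eta$ is well defined and depends linearly on the class.

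By \eqref{E:lambda}, the pair $c=(G'_{ij}-tG_{ij},\,\eta_i|_{\bL})$ is a \v Cech cochain of the logarithmic de Rham complex of $\bL$ whose total differential is the global logarithmic $2$-form $d(\eta_i|_{\bL})$. This form has zero class, so it vanishes. Thus $c$ is a cocycle, and $\eta|_L$ is closed with class $[c]\in H^1(L)$. By Lemma \ref{L:tangent}, $\eta$ is a tangent vector.

Suppose that $\eta$ lies in the image of $d\rho$. Then $[c]=0$ for general $t$. The classes $[G_{ij}]$ and $[G'_{ij}]$ are global sections of the trivial bundle $R^1f_*\OO_{\tX}(1)$, and they satisfy $[G'_{ij}]=t[G_{ij}]$ at a general point $t$. Hence both are zero. Our class is then represented by a global section of $\Omega(2)$. The restriction of this section to $\bL$ is a logarithmic form with zero class, so it vanishes. By Lemma \ref{L:tangent} the section lies in $\C\omega$, and the class in $\HH$ is zero.
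\end{proof}

\section{Stability of quasi-homogeneous rational maps}

\subsection{Lemmata}

We work again on an arbitrary $X$ with arbitrary weights.

\begin{lemma}\label{L:reduced}
If $B$ is reduced of codimension $q+1$, then $\codim\sing(\Theta)\ge2$ holds automatically, and so does {\rm(H)}.
\end{lemma}

\begin{proof}
By Sard's theorem no component of $\sing(\Theta)$ dominates $\C^{q+1}$. So if the lemma fails, there is a component $T$ of codimension $c\in\{1,2\}$ with $\dim\overline{F(T)}\le q+1-c$. A homogeneous system of parameters of the cone $\overline{F(T)}$ shows that the set $T\cap F^{-1}(0)$ is cut out in $T$ by at most $q+1-c$ homogeneous equations.

As $\OO_X(1)$ is ample, the image of this set in $X$ is nonempty of dimension at least $r-q-1$. It therefore contains a component of $B$. But $\Theta$ is nonzero over the general point of each component of $B$, a contradiction.
\end{proof}

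\begin{lemma}\label{L:division}
Condition {\rm(H)} implies {\rm(D)}.
\end{lemma}

\begin{proof}
Let $P$ and $G$ be as in (D). Put $Z=\{P=0\}\subset\C^{q+1}$ and $W=F^{-1}(Z)$. The map $F$ is a submersion at the general point of each component of $W$. So $W$ is reduced and each of its components dominates $Z$.

The hypothesis on $G$ implies that $G|_W$ is algebraic over $\C(Z)$. Its monic minimal polynomial is square-free. Let $Z_0\subset Z$ be the set of smooth points where the coefficients of this polynomial are regular and its discriminant is nonzero. It is a dense $\C^*$-invariant open set. By (H), the invariant set
\[
\Sigma=\sing(\Theta)\cap F^{-1}(Z\setminus Z_0)
\]
has codimension at least three.

Near any point of $W\setminus\Sigma$ we have $G|_W=\varphi(F)$ for a holomorphic germ $\varphi$. This is clear where $F$ is a submersion. Over $Z_0$ it follows from the implicit function theorem.

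On $\hX\setminus\Sigma$, with the analytic topology, let $\mathcal Q\subset\OO(*W)/\OO$ be the sheaf of principal parts that are locally of the form $\psi(F)$, where $\psi$ is a meromorphic germ with poles on $Z$. The principal part of $\psi(F)$ at a point $x$ determines that of $\psi$ at $F(x)$. Again this is clear if $F$ is a submersion at $x$. At the other points $x$ of $W\setminus\Sigma$, it holds because $Z$ is smooth at $F(x)$ and $F$ is a submersion at nearby points of $W$.

It follows that the operators $y_i$ and $\partial_i=\partial/\partial y_i$ act on $\mathcal Q$. Let $\mathcal T$ be the span of the homogeneous global sections of $\mathcal Q$. It is a graded module over the Weyl algebra, and $\partial_i$ lowers degrees by $d_i$. Let $\mathcal T'\subset\mathcal T$ be the submodule coming from $\C[y,1/P]$.

We claim that $\mathcal T/\mathcal T'$ vanishes in degrees $e\ll0$. An element of $\mathcal T$ of degree $e$ is a system of principal parts for $\OO_X(e)$, defined outside a subset of codimension at least three. Since $H^1(X,\OO_X(e))=0$ for $e<0$, it is the principal part of a meromorphic section. By Hartogs' theorem this section has the form $s=G_1/P(F)^j$ with $G_1\in S$. Locally, $s$ differs from some $\psi(F)$ by a holomorphic function. So $ds\wedge\Theta$ is holomorphic on $\hX\setminus\Sigma$, and hence on $\hX$. It is homogeneous of degree $e+\delta$, so it vanishes for $e\ll0$. Then $G_1\in\C[F]$ by Lemma \ref{L:rho}(a). This proves the claim.

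The principal part of $G/P(F)$ belongs to $\mathcal T$. Suppose that its class in $\mathcal T/\mathcal T'$ is nonzero. By the claim, some iterated derivative $u$ of this class is nonzero and is killed by all the $\partial_i$. The annihilator of $u$ in $\C[y]$ contains a power of $P$. It is stable under the $\partial_i$, because $(\partial_ih)u=\partial_i(hu)-h\,\partial_iu$. So it contains $1$, a contradiction.

Thus $G/P(F)-\psi(F)\in S$ for some homogeneous $\psi\in\C[y,1/P]$. The pole of $\psi$ is at most simple, and (D) follows.
\end{proof}

\subsection{Proofs of Theorems \ref{T:smooth} and \ref{T:manifold}}

Theorem \ref{T:smooth} follows from Lemmas \ref{L:division}, \ref{L:exact} and \ref{L:rho}(b).

\begin{remark}\label{R:CPV}
Let $X=\PP^r$ and $\codim\sing(\Theta)\ge3$. The division arguments of \cite[\S3]{CPV} show that a polynomial $1$-form which is closed along the fibers of $F$ is exact along them. The generic fiber of $F$ is affine, so its first de Rham cohomology vanishes. Hence $b_1(L)=0$, and Theorem \ref{T:smooth} applies.
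\end{remark}

\begin{proof}[Proof of Theorem \ref{T:manifold}]
Suppose $b_1(X)=0$, and take $F$ with $B$ smooth of codimension $q+1$. By Lemma \ref{L:reduced} and Theorem \ref{T:smooth}, it suffices to prove $b_1(L)=0$. The general fiber $M=F^{-1}(c)$ is a finite cover of $L$, so it suffices to prove $b_1(M)=0$.

Let $z$ be the tautological section on the total space of $\OO_X(1)$. The equations $F_i=c_iz^{d_i}$ define there a smooth compactification $\overline M$ of $M$, of dimension $r-q\ge2$. Its boundary $\{z=0\}$ is the smooth ample divisor $B$.

The first equation alone defines a finite flat cover of $X$, with algebra $\bigoplus_{0\le j<d_0}\OO_X(-j)$. Resolve $\OO_{\overline M}$ on this cover by the Koszul complex of the other $q$ equations. We have $H^1(X,\OO_X)=0$, and Kodaira's theorem gives $H^i(X,\OO_X(-e))=0$ for $e>0$ and $i\le q+1$. Hence $H^1(\overline M,\OO)=0$, and so $b_1(\overline M)=0$. On each component of $\overline M$ the divisor $B$ is connected with nonzero class. The Gysin sequence now gives $b_1(M)=0$.

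Conversely, let $\beta\ne0$ be a holomorphic $1$-form on $X$, and let $F$ be general. Put $\theta_j=d\log(F_j^{d_0}/F_0^{d_j})$. The forms
\[
\omega_s=F_0\cdots F_q\,(\theta_1+s\beta)\wedge\theta_2\wedge\dots\wedge\theta_q
\]
are holomorphic and satisfy \eqref{E:int}. They give a curve in $\F$ through $\rho(F)$. For its tangent vector, the form $\alpha$ of Lemma \ref{L:tangent} has components $(\beta,0,\dots,0)$.

If $\R$ were a component, this curve would lie in $\R$, and its tangent vector would be in the image of $d\rho$. Then $\beta|_L$ would be exact. As it extends holomorphically to a smooth compactification of $L$, it would vanish. On $\hX$ we would get $\beta=\sum A_jdF_j$ with $A_j\in S_{-d_j}=0$, a contradiction.
\end{proof}

\section{Singular points in higher codimension}

We now prove Theorem \ref{T:converse}. Sufficiency follows from Lemma \ref{L:reduced} and Theorem \ref{T:smooth}, and the case $q=1$ is covered by Theorem \ref{T:pencil}. So let $q\ge2$ and $b_1(L)\ne0$. By Lemma \ref{L:rho}(b) and Theorem \ref{T:manifold}, it suffices to find a tangent vector $\omega'$ such that $\alpha(\omega')$ is not exact on $L$.

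Let $k$ be the common degree of the $F_i$. Put $U=\PP^r\setminus B$ and $Y=\PP^q$, so that $f:U\to Y$ is an affine morphism. We shall compare $f$ with its restriction to a general linear subspace $\Pi\cong\PP^{q+1}$.

\subsection{Mixed Hodge modules}

We use the following facts from the theory of M.~Saito \cite{Sa1,Sa2,Sa3}. Direct images of constant sheaves are derived and are regarded as complexes of mixed Hodge modules.

\begin{itemize}
\item[(i)] These complexes have direct images, inverse images, truncations and cohomology objects $\pH^i$ lifting those of perverse sheaves \cite{BBD}. Pure Hodge modules are semisimple. For a projective morphism from a manifold, the direct image of $\Q$ is the sum of its shifted cohomology objects. These are pure and satisfy the relative hard Lefschetz theorem.
\item[(ii)] On a smooth variety, $\Phi=\Gr^F_{-q}\mathrm{DR}$ is a triangulated functor to the bounded derived category of coherent sheaves. It commutes with proper direct images and with restriction to open sets. It sends an admissible variation of mixed Hodge structure $H$, placed in ordinary degree zero, to a complex with term $\Omega^i\otimes\Gr_F^{q-i}H$ in degree $i$.
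\item[(iii)] Let $f:U\to Y$ be a morphism of smooth varieties that extends to a proper morphism on a manifold $\tX$, with normal crossing boundary $D=\tX\setminus U$. Then $\Phi(f_*\Q_U[q])=Rf_*\Omega^q_{\tX}(\log D)$. Restriction to a smooth subvariety of $U$ corresponds to restriction of forms.
\end{itemize}

\subsection{A splitting}

Put
\[
K=f_*\Q_U[q],\qquad K_\Pi=f_*\Q_{\Pi\setminus B}[q],\qquad \M=\pH^1(K),\qquad\M_\Pi=\pH^1(K_\Pi).
\]
The scheme $\Pi\cap B$ is finite and reduced. Let $\pi:Z\to\Pi$ be its blow-up, with exceptional divisor $E$. Then $f$ induces a morphism $g:Z\to Y$. Its fibers are connected curves, and each component of $E$ is a section.

\begin{lemma}\label{L:split}
For both $K$ and $K_\Pi$ we have $\pH^i=0$ for $i<0$ and $\pH^0=\Q_Y[q]$. Also $\pH^i(K_\Pi)=0$ for $i>1$. The restriction map $\M\to\M_\Pi$ is a split injection of mixed Hodge modules.
\end{lemma}

\begin{proof}
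We first describe $K_\Pi$. By (i), $g_*\Q_Z[q]=\mathcal P_0\oplus\mathcal P_1[-1]\oplus\mathcal P_2[-2]$ with pure $\mathcal P_i$, and $\mathcal P_0\cong\mathcal P_2(1)$. A simple summand of $\mathcal P_2$ with support of dimension $s$ contributes to $R^{q+2-s}g_*\Q$. The fibers are curves, so $s=q$. It follows that $\mathcal P_0=\Q_Y[q]$.

The Gysin triangle
\[
g_*\Q_Z[q]\to K_\Pi\to g_*\Q_E(-1)[q-1]
\]
now gives the assertions on $\pH^{i}(K_\Pi)$ for $i\le0$. It also gives an inclusion $\mathcal P_1\subset\M_\Pi$ whose quotient is a sum of copies of the simple object $\Q_Y(-1)[q]$. Since $f$ is affine, Artin's vanishing theorem \cite[4.1]{BBD} gives $\pH^i(K_\Pi)=0$ for $i>1$.

Next we pass from $\PP^r$ to $\Pi$, one general hyperplane at a time. For $s\ge q+2$ let $U_s=U\cap\PP^s$, and let $\iota:U_s\to\PP^s\times Y$ be the graph of $f$. The complex $\iota_*\Q[s]$ lies in perverse degrees $\ge0$. Its restriction to $\PP^{s-1}\times Y$ is $\iota_*\Q_{U_{s-1}}[s]$, because the hyperplane is general. The projection $(\PP^s\setminus\PP^{s-1})\times Y\to Y$ is affine, so its direct image with compact supports preserves perverse degrees $\ge0$.

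Hence the cone of $f_*\Q_{U_s}[q]\to f_*\Q_{U_{s-1}}[q]$ lies in perverse degrees $\ge s-q-1\ge1$. Therefore $K\to K_\Pi$ is an isomorphism on $\pH^i$ for $i\le0$ and is injective on $\pH^1$.

It remains to split the injection. Since $\codim B=q+1$, the map $H^j(Y)\to H^j(U)$ is bijective for $j\le2q$, in particular for $j\le3$. The cone $K'$ of $\Q_Y[q]\to K$ thus satisfies $\HH^i(Y,K')=0$ for $i\le2-q$. The cone of $\M[-1]\to K'$ lies in perverse degrees $\ge2$, so it has no hypercohomology in degrees below $2-q$. Consequently $\HH^i(Y,\M)=0$ for $i\le1-q$. Adjunction for the map from $Y$ to a point gives
\begin{equation}\label{E:ext}
\operatorname{Ext}^1(\Q_Y(-1)[q],\M)=\operatorname{Hom}\bigl(\Q(-1),R\Gamma(Y,\M)[1-q]\bigr)=0 .
\end{equation}

Choose a complement $\mathcal P'$ to $\M\cap\mathcal P_1$ in the semisimple module $\mathcal P_1$. Then $\M$ injects into $\M_\Pi/\mathcal P'$. The cokernel is a quotient of $\M_\Pi/\mathcal P_1$, so it is a sum of copies of $\Q_Y(-1)[q]$. By \eqref{E:ext} there is a retraction $\M_\Pi/\mathcal P'\to\M$.
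\end{proof}

\subsection{Proof of Theorem \ref{T:converse}}

Put $\mathcal C=\Phi(\M[-1])$ and $\mathcal C_\Pi=\Phi(\M_\Pi[-1])$. By Lemma \ref{L:split}, $\mathcal C$ is a direct summand of $\mathcal C_\Pi$, and there is a triangle
\begin{equation}\label{E:triangle}
\Omega^q_Y\longrightarrow Rg_*\Omega^q_Z(\log E)\longrightarrow\mathcal C_\Pi .
\end{equation}

\begin{lemma}\label{L:section}
There is an integer $m$ with $1\le m\le q$ such that $\HH^0(Y,\mathcal C(m))\ne0$.
\end{lemma}

\begin{proof}
We have $\Omega^1_Z(\log E)=\pi^*\Omega^1_\Pi\otimes\OO(E)$ and $g^*\OO(1)=\pi^*\OO(k)\otimes\OO(-E)$. Also $R\pi_*\OO(jE)=\OO_\Pi$ for $0\le j\le q$. Hence
\[
H^i\bigl(Z,\Omega^q_Z(\log E)\otimes g^*\OO(m)\bigr)=H^i(\Pi,\Omega^q_\Pi(mk))\qquad(0\le m\le q).
\]
For $1\le m\le q$, Bott's formula shows that this vanishes when $i\ne0$, and $\Omega^q_Y(m)$ is acyclic. For $m=0$ only $H^q=\C$ survives. In that case the first map in \eqref{E:triangle} induces an isomorphism on $H^q$, because $H^{2q}(Y)\cong H^{2q}(\Pi\setminus B)$.

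So $\mathcal C_\Pi$ is acyclic, and $\mathcal C_\Pi(m)$ has hypercohomology only in degree zero for $1\le m\le q$. The same is true of the summand $\mathcal C$. If the lemma were false, then $\mathcal C(m)$ would be acyclic for $0\le m\le q$. This forces $\mathcal C=0$, since $q+1$ consecutive line bundles generate the derived category of $\PP^q$ \cite{Be}.

On a dense open set $Y_0\subset Y$ we have $\M=H[q]$, where $H$ is the variation with fiber $H^1(L)$. By (ii), $\mathcal C|_{Y_0}$ is a complex
\[
\Omega^{q-1}_{Y_0}\otimes\Gr_F^1H\longrightarrow\Omega^q_{Y_0}\otimes\Gr^0_FH .
\]
Here $H\ne0$ and $\operatorname{rank}\Gr^1_FH\ge\operatorname{rank}\Gr_F^0H$. As $q\ge2$, the first term has larger rank than the second. So $\mathcal C\ne0$.
\end{proof}

Let $\tau={}^p\tau_{\le1}K$, and take $m$ as in Lemma \ref{L:section}. Since $\Omega_Y^q(m)$ is acyclic, the composite
\[
\HH^0(\Phi(\tau)(m))\longrightarrow\HH^0(\Phi(K)(m))\longrightarrow\HH^0(\Phi(K_\Pi)(m))
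\]
is identified with the injection $\HH^0(\mathcal C(m))\to\HH^0(\mathcal C_\Pi(m))$. Choose $(\tX,D)$ as in (iii). We obtain a nonzero form
\[
\xi\in H^0\bigl(\tX,\Omega^q_{\tX}(\log D)\otimes f^*\OO(m)\bigr)
\]
that comes from $\Phi(\tau)$.

We claim that $\xi$ has the shape \eqref{E:alpha}. Let $i:T\to Y_0$ be the inclusion of a smooth closed subvariety of dimension $q-2$. Over $Y_0$, the restriction map
\[
\tau\to K\to i_*f_*\Q_{f^{-1}(T)}[q]
\]
factors through $i_*i^*\tau$. The complex $i^*\tau$ is an extension of shifts of the variations $\Q$ and $H|_T$, both of which have $F^2=0$. As $\dim T=q-2$, fact (ii) gives $\Phi(i_*i^*\tau)=0$. So $\xi$ restricts to zero on $f^{-1}(T)$.

Now let $T$ run over the translates of the coordinate subspaces in an affine chart of $Y$. We find that each monomial of $\xi$ contains at least $q-1$ of the $dy_j$. This proves the claim.

The corresponding $\alpha_j$ restrict to global logarithmic $1$-forms on the general fiber of $\tX\to Y$. So they are closed on $L$, and the nonzero ones are not exact. They do not all vanish. Otherwise $\xi=h\omega$, with $h$ a nonzero section of the negative bundle $\OO_{\PP^r}((m-q-1)k)$.

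Finally, $\omega'=F_0^{\,q+1-m}\xi$ extends from $U$ to a section of $\Omega^q_{\PP^r}((q+1)k)$. By Lemma \ref{L:tangent} it is a tangent vector, and $\alpha(\omega')$ is not exact on $L$. This proves Theorem \ref{T:converse}. \qed

\section{Stability of rational maps to Fano manifolds}

\subsection{Relative exactness}

\begin{lemma}\label{L:relative}
Assume {\rm(a)}, {\rm(b)} and {\rm(c)} of Theorem \ref{T:fano}. Let $\mathcal V$ be a vector bundle on $Y$ with $H^1(Y,\mathcal V)=0$. Then $d_f$ maps $H^0(U,f^*\mathcal V)$ onto the space of closed relative $1$-forms with values in $f^*\mathcal V$. Its kernel is $H^0(Y,\mathcal V)$.
\end{lemma}

\begin{proof}
Let $\mathcal Z$ be the Zariski sheaf of closed relative $1$-forms on $U$. It suffices to prove that
\[
0\to\OO\to f_*\OO_U\xrightarrow{d_f} f_*\mathcal Z\to0
\]
is exact on $f(U)$. Indeed, we can then tensor with $\mathcal V$, take cohomology and use (a).

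A function killed by $d_f$ is a rational function on the base, and it is regular by faithful flatness. So only surjectivity remains.

Let $V=\operatorname{Spec}C$ be an affine open subset of $f(U)$, with function field $\kappa$. Let $\beta$ be a closed relative form on $f^{-1}(V)$. By (c), $\beta=d_fh$ with $h\in\OO(f^{-1}V)\otimes_C\kappa$.

Let $\mathfrak p\subset C$ be a prime of height one, with uniformizer $z$. Suppose that $h$ has a pole of order $j>0$ over $\mathfrak p$. The fiber over $\mathfrak p$ is smooth and geometrically connected, and $z^jh$ has zero differential on it. So $z^jh$ restricts to an element of the residue field of $\mathfrak p$. Subtracting an element of $\kappa$ from $h$ lowers $j$. Therefore $h\in\kappa+\OO(f^{-1}V)_{\mathfrak p}$ for every such $\mathfrak p$.

Let $C'$ be the product of the rings of a finite affine cover of $f^{-1}(V)$. It is faithfully flat over $C$, so $C'/C$ is flat. Tensor $C'/C$ with the exact sequence
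\[
0\to C\to\kappa\to\bigoplus_{\mathfrak p}\kappa/C_{\mathfrak p}.
\]
This shows that $C'/C$ is the intersection of its localizations at the primes of height one. Hence $h\in\kappa+C'$, and $\beta$ has a regular primitive.
\end{proof}

\subsection{Proof of Theorem \ref{T:fano}}

We first show that $Y$ is Fano when $X=\PP^r$. Suppose that a line bundle on $Y$ has trivial pull-back to $U$. By (c), a trivializing section is constant along the general fiber. So it descends to $f(U)$, and the bundle is trivial. Thus $\operatorname{Pic}Y$ embeds in $\operatorname{Pic}U=\mathbb Z$. Ample bundles pull back to positive degree, and so does $K_Y^{-1}$, whose pull-back is $N$. Hence $Y$ is Fano.

Fix $m>0$ with $K_Y^{-m}$ very ample. For $\omega_1\in\F_q(X,N)$, the local formula
\[
\nabla_{\omega_1}s=ds\wedge\omega_1-m\,s\,d\omega_1
\]
defines a linear map $H^0(X,N^m)\to H^0(X,\Omega_X^{q+1}\otimes N^{m+1})$. The ratio of two elements of its kernel is a first integral of $\omega_1$. On $U$ we have $\nabla_\omega s=d_fs\wedge\omega$. By Kodaira's theorem, Lemma \ref{L:relative} applies to $K_Y^{-m}$, and so $\ker\nabla_\omega=H^0(Y,K_Y^{-m})$.

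Let $\omega_t$ be a holomorphic arc of foliations with $\omega_0=\omega$. We show that every element of $\ker\nabla_\omega$ lifts to a formal power series in $\ker\nabla_{\omega_t}$. Suppose that we have a lift $s$ with $\nabla_{\omega_t}s\equiv t^j\beta$ modulo $t^{j+1}$.

Near a point of $U$, Frobenius' theorem gives functions $y_i(t)$ and a trivialization of $N$ in which $\omega_t=\bigwedge dy_i(t)$, with the $y_i(0)$ coordinates on $Y$. There $\nabla_{\omega_t}s=ds\wedge\omega_t$ is closed and is killed by wedging with each $dy_i(t)$. Hence $\beta=\beta'\wedge\omega$ for a closed relative $1$-form $\beta'$ with values in $f^*K_Y^{-m}$.

By Lemma \ref{L:relative}, $\beta'=d_fs'$ with $s'\in H^0(U,N^m)=H^0(X,N^m)$. Replacing $s$ by $s-t^js'$ improves the lift by one order.

So $\dim\ker\nabla_{\omega_1}$ does not drop along any arc through $\omega$. By semicontinuity and curve selection, it is constant on a Zariski neighborhood of $\omega$. The kernels form a vector bundle on this neighborhood, taken with its reduced structure. The kernel at $\omega$ defines a rational map of rank $q$, so the nearby kernels define maps of rank at least $q$. These maps are constant on the leaves, and therefore define the corresponding foliations. \qed

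\subsection{Proof of Theorem \ref{T:grass}}

Let $\mathcal E=\bigoplus\OO(e_i)$, and let $V=\operatorname{Hom}(\OO^b,\mathcal E)$ be the space of matrices. View $Y=G(a,b)$ as the variety of rank $a$ quotients of $\C^b$. We first verify (a), (b) and (c) for the map $f$ defined by a general $A\in V$.

Let $y_0\in Y$ be the projection to the first $a$ coordinates. The fiber over $y_0$ is $Z\setminus\{\Delta=0\}$. Here $Z$ is the zero scheme of the $q$ entries of the last $b-a$ columns, and $\Delta$ is the determinant of the first $a$ columns. Let $\Gamma\subset Z$ be the set where the differentials of those $q$ entries are dependent.

For a fixed point $x$, the condition $x\in\Gamma$ has codimension $q+(r-q+1)=r+1$ in $V$. Hence the condition $\dim\Gamma\ge j$ has codimension at least $j+1$. Every component of $Z$ has dimension at least two. This has two consequences.

First, outside a subset of codimension two in $V$, the set $\Gamma$ is finite. Then $Z$ is a connected normal complete intersection, so it is irreducible.

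Second, outside a subset of codimension three, $\Gamma$ is nowhere dense in $Z$. Evaluation at three non-collinear points of $Z$ shows that the vanishing of $\Delta$ on all of $Z$ imposes at least three conditions on the first $a$ columns. So, outside codimension three, the fiber contains a point where $f$ is a submersion.

By the action of $\mathrm{GL}_b$, the same estimates hold over every point of $Y$. They therefore hold in $V\times Y$, and in $\{A\}\times Y$ for general $A$. This gives (b) and $\codim(Y\setminus f(U))\ge3$.

The same count shows that the critical locus of $f$ has dimension at most $q-1\le r-3$. The locus where $A$ drops rank has codimension $b-a+1\ge3$. Hence
\begin{equation}\label{E:three}
\codim(\PP^r\setminus U)\ge3,
\end{equation}
and (a) holds.

For the general fiber, $Z$ is a smooth complete intersection of dimension at least two, so $b_1(Z)=0$. The divisor $\{\Delta=0\}\subset Z$ is ample, hence connected. It is the degeneracy locus of a general map from $\OO^a$ to a globally generated bundle of rank $a$, hence normal. So it is irreducible, and its class is nonzero. This proves (c).

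We have $N=f^*K_Y^{-1}=(\det\mathcal E)^b$ on $U$, which gives the stated degree. Let $\omega'$ be a tangent vector at the foliation $\omega$ defined by $A$. Since $H^1(Y,T_Y)=0$, Lemma \ref{L:relative} gives $\alpha(\omega')=d_f\sigma$ with $\sigma\in H^0(U,f^*T_Y)$. On $U$ there is an exact sequence
\[
0\to\mathcal E^\vee\otimes\mathcal E\to\mathcal E^{b}\to f^*T_Y\to0 .
\]
By \eqref{E:three}, $H^1(U,\mathcal E^\vee\otimes\mathcal E)=0$. So $\sigma$ is induced by a deformation $A+\epsilon A'$ of the matrix. By Lemma \ref{L:tangent}, this deformation induces $\omega'$ modulo $\C\omega$.

Thus the parametrization by matrices has surjective derivative at a general $A$. As in Lemma \ref{L:rho}(b), the closure of its image is a generically reduced component.

Finally, consider the graded ring formed by the kernels of $\nabla_\omega$ for all $m\ge0$. It depends only on the foliation, and here its $\operatorname{Proj}$ is $G(a,b)$. For $\omega=\rho(F)$ we have $\nabla_\omega s=-i_R(ds\wedge\Theta)$, so by Lemma \ref{L:rho}(a) the $\operatorname{Proj}$ is a weighted projective space. These varieties differ, since $b_4(G(a,b))=2$. \qed

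\section{Examples}\label{S:examples}

These examples show that hypotheses in Theorems \ref{T:smooth} and \ref{T:converse} cannot simply be omitted. The first two use the following consequence of Lemma \ref{L:rho}(b). On $\PP^r$ with $q\le r-2$, if $\F$ is smooth at $\rho(F)$, then $\rho$ is a submersion at $F$. All nearby foliations then have algebraic leaves.

\subsection{A singular point with unequal degrees and \texorpdfstring{$b_1(L)=0$}{b1(L)=0}}

On $\PP^r$, $r\ge3$, take $F=(x_0,\ x_0x_2-x_1^2)$. Then $L\cong\C^{r-1}$. The set $\sing(\Theta)=\{x_0=x_1=0\}$ is mapped to the origin, so (H) fails.

The foliation is the linear pull-back of a plane foliation of degree one. A very general plane foliation of degree one has transcendental leaves. So $\F$ is singular at $\rho(F)$.

\subsection{A singular point with equal degrees and \texorpdfstring{$b_1(L)=0$}{b1(L)=0}}

Let $\PP^7$ be the space of $2\times4$ matrices. The minors map the matrices of rank two onto the quadric $Q=G(2,4)$, and this map is a bundle with fiber $\mathrm{PGL}_2$. Choose linear combinations $z_0,\dots,z_5$ of the minors so that $Q$ is given by
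\[
z_0z_5=z_1^2+z_2^2+z_3^2+z_4^2 .
\]
Take the four quadrics $F=(z_0,z_1,z_2,z_3)$, so that $q=3$.

Where it is defined, the projection $Q\dashrightarrow\PP^3$ is a submersion outside $\{z_0=z_4=0\}$. So $\codim\sing(\Theta)\ge2$. Its general fiber is $\C$, so $b_1(L)=0$.

The projection is defined by a section of $\Omega^3_Q(4)=T_Q$. Deform this section to a very general vector field on $Q$ and pull back to $\PP^7$. The resulting foliations have transcendental leaves. So $\F$ is singular at $\rho(F)$.

\subsection{A smooth point with \texorpdfstring{$b_1(L)\ne0$}{b1(L) nonzero}}

Let $G_0,G_1,G_2$ be general forms of degrees $11,4,6$ on $\PP^r$, $r\ge4$. Take $F=(G_0,\ G_1^3+G_2^2)$, of degrees $(11,12)$. The base scheme is reduced of codimension two. The degrees are coprime, so $L$ is isomorphic to a general fiber of $F$. It dominates an affine elliptic curve, and hence $b_1(L)\ge2$.

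Let $\beta$ be a closed $F$-relative $1$-form of degree $11$ or $12$. By Hartogs' theorem it induces a closed relative form for $G=(G_0,G_1,G_2)$. The map $G$ satisfies the hypotheses of Lemma \ref{L:exact}, by Lemmas \ref{L:reduced} and \ref{L:division} and the proof of Theorem \ref{T:manifold}. So, after subtracting an exact form, we may assume that $\beta$ vanishes along the fibers of $G$.

Then $\beta=h\,dG_1/G_2$. The form $dy_1/y_2$ is regular and nowhere zero along the curves $y_1^3+y_2^2=\mathrm{const}$ away from the origin. So $h$ is regular in codimension one, and it is a polynomial of degree $13$ or $14$. Since $\beta$ is closed, $d_Gh=0$, and so $h\in\C[G]$.

The algebra $\C[G]$ is zero in degree $13$ and is spanned by $G_1^2G_2$ in degree $14$. Thus $\beta$ is a constant multiple of $G_1^2\,dG_1$, which is exact. By Lemma \ref{L:rho}, $\F$ is smooth at $\rho(F)$.

\end{document}
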